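\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\rg}{\mathrm g}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sa}{\mathsf a}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of the boundary second order estimates]{A short proof of the second order estimates on Allen--Cahn transition layers at a Neumann boundary}
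\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, Du, Parise and Sarnataro obtained $C^{2,\theta}$ bounds and $O(\ve|\log\ve|^2)$ mean curvature decay, up to a Neumann boundary, for nodal sets of stable Allen--Cahn solutions in dimension at most $10$. We give a short, self-contained proof that uses no Lyapunov--Schmidt reduction and no boundary corrector. The layers are separated by means of the stress--energy tensor, and the mean curvature is estimated by a maximum principle for the odd part of Modica's function. The estimates hold wherever the nodal set does not graze the boundary. This restriction is implicit in the original proof, and we show by an example that it is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wang and Wei \cite{WW1,WW2} proved that, in dimension at most $10$, stable Allen--Cahn transition layers of bounded curvature are uniformly $C^{2,\theta}$ and almost minimal. Dey, Du, Parise and Sarnataro \cite{DDPS} extended this up to a Neumann boundary which the layers meet orthogonally. Both proofs rest on an infinite-dimensional Lyapunov--Schmidt reduction, which the boundary makes considerably longer. In this paper we prove the boundary estimates without that reduction. We quote only classical linear elliptic theory; in particular, the interior estimates are not used.

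\subsection{Setup and main result}
Let $(M^{n+1},\partial M,\rg)$ be a smooth Riemannian manifold with interior $M$ and boundary $\partial M$. Let $S\subset\partial M$ be relatively open, with inward unit normal $\nu$. The potential $W\geq0$ is smooth and even, vanishes exactly at $\pm1$, and has $W''(\pm1)=1$. Its only critical point in $(-1,1)$ is $0$, and $W''(0)<0$. We consider solutions $u_\ve\in C^\infty(M\cup S,(-1,1))$ of
\begin{equation}\label{e.AC}
\ve^2\Delta_\rg u_\ve=W'(u_\ve)\ \text{ in }M,\qquad \partial_\nu u_\ve=0\ \text{ on }S.
\end{equation}
Such a solution is \emph{stable in $M\cup S$} if
\[
\int_M\bigl(\ve^2|\nabla\psi|^2+W''(u_\ve)\psi^2\bigr)\geq0\qquad\text{for all }\psi\in C^1_c(M\cup S).
\]
Where $\nabla u_\ve\neq0$ we put $N=\nabla u_\ve/|\nabla u_\ve|$ and $\cA(u_\ve)=\nabla N$.

Let $Z=\{u_\ve=0\}$ and $d_S=\dist(\cdot,S)$, and let $\nabla^Z$ be the gradient along $Z$. The Neumann condition gives $|\nabla^Zd_S|=1$ at regular points of $Z\cap S$. At the opposite extreme lies the \emph{grazing set}, defined for small $r>0$ by
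\[
G_r=\{x\in Z:\ d_S(x)<r,\ |\nabla^Zd_S|(x)<r\}.
\]
There $Z$ is both close to $S$ and almost parallel to it.

\begin{theorem}[Second order estimates up to the boundary]\label{t.main}
Let $2\leq n+1\leq10$ and $M'\Subset M\cup S$. Fix $\theta,b\in(0,1)$, $\Lambda>0$ and an arbitrarily small $r>0$. There are $\ve_0>0$ and $C<\infty$, depending only on these data, on $W$ and on the geometry near $M'$, such that the following holds. Let $\ve\leq\ve_0$, and let $u_\ve$ be a solution of \eqref{e.AC} which is stable in $M\cup S$ and satisfies
\begin{equation}\label{e.hyp}
|\cA(u_\ve)|\leq\Lambda\quad\text{on }\{|u_\ve|\leq1-b\}\cap\{\nabla u_\ve\neq0\}.
\end{equation}
Then $Z$ is smooth near $M'$. Every component $\Gamma$ of $Z$, whether or not it meets $S$, satisfies on $(\Gamma\cap M')\setminus G_r$
\begin{equation}\label{e.main}
\|H_\Gamma\|_{L^\infty}\leq C\ve|\log\ve|^2,\qquad
[H_\Gamma]_{C^\theta}\leq C\ve^{1-\theta}|\log\ve|^2,\qquad
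\|\sff_\Gamma\|_{C^\theta}\leq C.
\end{equation}
\end{theorem}

Here $H_\Gamma$ and $\sff_\Gamma$ are the mean curvature and the second fundamental form, and H\"older norms are taken along $\Gamma$. No bound on the energy or on the number of layers is assumed.

The hypotheses, dimensions and rates are those of \cite[Theorem 1.1]{DDPS}. There is one difference: that statement concerns components meeting $S$, and does not remove $G_r$. Its proof \cite[Section 3.2]{DDPS} combines a local theorem for layers orthogonal to $S$ with the interior theory at a fixed distance from $\partial M$. Layers parallel to the boundary are left to a sequel. Every point treated in this way lies outside $G_r$ for small $r$, and so is covered by Theorem \ref{t.main}. However, a component can meet $S$ in one place and graze it in another, and there the estimate can fail.

\begin{proposition}[The grazing set must be removed]\label{p.example}
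There are a smooth bounded domain $M\subset\R^2$, sets $S$ and $M'$ as above, and $c>0$ with the following property. Given $b$ and $\Lambda$, for all small $\ve$ there is a stable solution of \eqref{e.AC} satisfying \eqref{e.hyp} whose nodal set is a single curve $\Gamma$ meeting $S$, with $\|H_\Gamma\|_{L^\infty(\Gamma\cap M')}\geq c\,\ve^{3/4}$.
\end{proposition}

Thus \cite[Theorem 1.1]{DDPS} has to be read with grazing excluded. The example is built in Appendix \ref{s.example} and is not used in the proof of Theorem \ref{t.main}.

\subsection{Comparison with earlier proofs}
The proofs in \cite{WW2,CM,DDPS} approximate $u_\ve$ to second order by a sum of optimally shifted heteroclinics. The error is estimated by inner--outer gluing, and then its horizontal derivatives are estimated again. At the boundary, \cite{DDPS} also needs twisted Fermi coordinates around each sheet and an odd corrector, in the spirit of \cite{dPKW}. None of these steps occurs below.

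We keep the scheme of Wang--Wei for separating the layers: a Toda equation, a stability inequality, and Farina's integral estimate \cite{Far}. Lemmas \ref{l.blowup} and \ref{l.sheets} are versions of \cite[Lemmas 2.1 and 2.2]{WW2}. We take from \cite{DDPS} the threshold $\ve^2|\log\ve|^2$, and the insight that the leading boundary effect vanishes on the nodal set by parity.

The other tools also have precedents. Balancing forces with the stress--energy tensor is classical \cite{HT,Gui}. The Dirichlet problem on a nodal domain is studied in \cite{MK}. A test function shaped like the one in Lemma \ref{l.stability} is used for entire solutions in \cite[Section 5.1]{GJLWWZ}, where the defect in Modica's inequality also enters the curvature estimates. Lemma \ref{l.modica} is Modica's computation \cite{Mod}. The closest relative of Section \ref{s.modica} is An's proof \cite{An} of interior estimates for the free boundary Allen--Cahn problem. There the layers do not interact, and $-\log|\nabla u|$ plays the part of Modica's function.

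\subsection{Outline of the proof}
We dilate by $\ve^{-1}$. The main point is that a \emph{first order} approximation of $u$ is enough. In Section \ref{s.approx} we obtain one from the maximum principle: between two consecutive sheets, $|u|$ is close to a product of two planar heteroclinics.

In Section \ref{s.separation} we show that the interaction $\kappa=e^{-\text{gap}}$ is $O(\ve^2|\log\ve|^2)$. If it is not, we rescale the sheets horizontally by $\kappa^{1/2}$. To pass to the limit in the \emph{weak} form of the Toda equation, we only need to know $u$ up to $o(\kappa^{1/2})$. Errors of order $\ve$ are therefore harmless, and the boundary can be removed by reflection. The limit contradicts Farina's estimate when $n\leq9$.

In Section \ref{s.modica} we use that the mean curvature is, up to the factor $|\nabla u|^2$, the normal derivative of $P=W(u)-\frac12|\nabla u|^2$. The equation for $P$ has a right-hand side which is \emph{quadratic} in the first order error. The Neumann data of $P$ are of order $\ve$, but to leading order they are even across the sheet. So the odd part of $P$ is of second order, and this gives the theorem.

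\section{Basic definitions and notation}
Throughout,
\[
L=|\log\ve|,\qquad \delta=\ve L .
\]
We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\leq CY$, with $C$ depending only on the data of Theorem \ref{t.main}, and $X\sim Y$ for a two-sided bound. The parameter $\ve$ is always small, and $o(1)$ terms tend to zero uniformly as $\ve\to0$. The symbol $D$ denotes coordinate derivatives, and $B_s(x)$ is a coordinate ball.

The heteroclinic $\Hb$ is the odd solution of $\Hb'=\sqrt{2W(\Hb)}$. It satisfies $\Hb''=W'(\Hb)$, $\Hb'(t)\sim e^{-|t|}$ and $|\Hb^{(j)}(t)|\lesssim_j e^{-|t|}$ for $j\geq1$. For some $A_1>0$,
\[
1-\Hb(t)=(A_1+o(1))e^{-t}\qquad\text{as }t\to+\infty .
\]
We set $\sigma_0=\int_\R(\Hb')^2$. The function $\sqrt{2W}$ is smooth on $[-1,1]$. Hence $k=\Hb''/\Hb'=(\sqrt{2W})'(\Hb)$ is bounded and odd, with $|k'(t)|\lesssim e^{-|t|}$.

From \cite[Chapters 3, 6 and 9]{GT} we use the maximum principle, the interior and Neumann Schauder estimates, and the interior $W^{2,q}$ estimate. We also use the following two facts.
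\begin{enumerate}
\item[(E1)] If $c$ is bounded, a solution of $\Delta w=cw$ in $\R^{n+1}$ which vanishes on a ball vanishes identically \cite{Aro}.
\item[(E2)] Let $w\geq0$ solve $\Div(\mathbf A Dw+\mathbf bw+\mathbf f)+\mathbf c\cdot Dw+dw=f_0$ weakly in $B_{5s}$, with $\mathbf A$ uniformly elliptic and all coefficients and data bounded. Then $w$ is bounded in $C^{\alpha}(B_s)\cap H^1(B_s)$, for some $\alpha>0$, in terms of these bounds, $s$ and an upper bound for $w(0)$. This is \cite[Theorems 8.17, 8.18 and 8.24]{GT} together with the Caccioppoli inequality; in one dimension, add a dummy variable.
\end{enumerate}

\part{Separation of the layers}

\section{Preliminary setup}\label{s.setup}

\subsection{Rescaling and reflection}\label{ss.chart}
Put $g=\ve^{-2}\rg$ and $u=u_\ve$. Then $\Delta u=W'(u)$, and \eqref{e.hyp} reads $|\cA|\leq\Lambda\ve$. Fix $r_1>0$ and a compact neighbourhood of $M'$ in $M\cup S$. Let $x_0$ be a point of this neighbourhood such that either $x_0\in S$ or $\dist_\rg(x_0,S)\geq r_1$.

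In the second case we use normal coordinates at $x_0$; only in this case do constants depend on $r_1$. In the first case we use Fermi coordinates, so that $x_1$ is the distance to $S$, $g^{11}=1$, and $g^{1j}=0$ for $j\neq1$. We then extend $g$ and $u$ evenly across $\{x_1=0\}$, which we call the \emph{mirror}. In both cases we obtain a ball $B_{R_0}$, with $R_0\sim\ve^{-1}$, on which
\[
g(0)=\Id,\qquad \tfrac12\Id\leq g\leq2\Id,\qquad |D^jg|\lesssim_j\ve^j,\qquad |D^ju|\lesssim_j1 .
\]
Here and below, $C^j$ norms are taken on each closed side of the mirror separately.

Across the mirror $g$ is Lipschitz and, by the Neumann condition, $u$ is $C^{2,1}$. Write $\sqrt g=\sqrt{\det g}$ and $a^{ij}=\sqrt g\,g^{ij}$. Then in the whole ball
\begin{equation}\label{e.weak}
\partial_i(a^{ij}u_j)=\sqrt g\,W'(u),\qquad
Q(\psi):=\int\bigl(a^{ij}\psi_i\psi_j+\sqrt g\,W''(u)\psi^2\bigr)\,dx\geq0
\end{equation}
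for all compactly supported Lipschitz $\psi$. Indeed, by density, stability applies to the restriction of $\psi$ to either side.

\begin{lemma}\label{l.blowup}
Along any sequence with $\ve\to0$ and $x_\ve\in B_{R_0/2}$, a subsequence of $u(x_\ve+\cdot)$ converges in $C^2_{\rm loc}$ to $\pm1$ or to $\Hb(\ell)$, where $\ell$ is affine with unit gradient in the limit metric. Consequently, in $B_{R_0/2}$,
\begin{equation}\label{e.qual}
|\nabla u|^2=2W(u)+o(1),\qquad |u|=\Hb(\dist(\cdot,Z))+o(1).
\end{equation}
\end{lemma}

\begin{proof}
A subsequence converges to a stable entire solution $U$ for a constant metric, with $|U|\leq1$. Suppose first that $|U|\geq1-b$ everywhere, say $U\geq1-b$. A limit of translates of $U$ attains the value $\inf U$, so $W'(\inf U)\geq0$ and $U\equiv1$.

Otherwise $\{|U|<1-b\}$ is nonempty. It contains a ball on which $DU\neq0$, because the constant solution $0$ is unstable. On this ball $DU$ has constant direction, by \eqref{e.hyp}. Applying (E1) to the derivatives in the orthogonal directions shows that $U$ depends on one variable. So $U$ is a heteroclinic or is periodic. In the periodic case $U'$ is a Jacobi field that changes sign, and $U$ is unstable.
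\end{proof}

In particular, $Z\cap B_{R_0/2}$ is an embedded $C^2$ hypersurface, orthogonal to the mirror, with Euclidean curvature $O(\ve)$.

\subsection{Graphical representation and adapted coordinates}

\begin{lemma}\label{l.sheets}
For $p,q\in Z\cap B_{R_0/4}$, the angle between $T_pZ$ and $T_qZ$ is $O(\sqrt{\ve|p-q|})$.
\end{lemma}

\begin{proof}
Let $d=|p-q|$; we may assume that $\ve d$ is small. The set $Z$ contains a graph over a disc of radius $\sim\ve^{-1}$ in $T_pZ$. Let $\Phi$ be the height above this graph, so that $|D^2\Phi|\lesssim\ve$. Parametrise $Z$ near $q$ in the same way, over a smaller disc of radius $\sim\ve^{-1}$ in $T_qZ$, and let $w$ be the pullback of $\Phi$. Since $Z$ is embedded, $w$ vanishes identically or nowhere. Moreover $|w(0)|\lesssim d$ and $|D^2w|\lesssim\ve$. Taylor's formula at distance $\sqrt{d/\ve}$ gives $|Dw(0)|\lesssim\sqrt{\ve d}$. Finally, $D\Phi(q)$ is within $O(\ve d)$ of the unit normal at $p$.
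\end{proof}

From now on $x_0\in Z$. Write $x=(y,z)\in\R^n\times\R$, after a rotation which preserves the mirror and makes $T_0Z$ horizontal. By Lemma \ref{l.sheets}, if $R=c/\ve$ with $c$ small, then $Z\cap B_{2R}$ is covered by disjoint graphs
\[
\Sigma_\alpha=\{z=f_\alpha(y),\ |y|<4R\}\subset Z,\qquad |Df_\alpha|\leq\tfrac1{100},\qquad|D^2f_\alpha|\lesssim\ve .
\]
We call them \emph{sheets}. For $p\in\Sigma_\alpha\cap B_{3R/2}$ put $\sd(p)=\dist_g(p,Z\setminus\Sigma_\alpha)$. By Lemma \ref{l.blowup}, $\sd\to\infty$ uniformly as $\ve\to0$.

Let $p\in Z\cap B_R$ and $L^2\leq\rho\leq\delta^{-1}$. If $p$ is farther than $100\rho$ from the mirror, put $p'=p$. Otherwise let $p'$ be a point of the same sheet on the mirror, with $|p-p'|\lesssim\rho$. Make a linear change of variables, close to the identity, so that $g(p')=\Id$ and $T_{p'}Z$ is horizontal. When $p'$ is on the mirror, this change need only involve $x_2,\dots,x_{n+1}$. Finally translate $p$ to the origin.

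We call these \emph{coordinates adapted to $(p,\rho)$}. Sheets that miss the box $\{|y|,|z|<10\rho\}$ are regarded as lying at $z=\pm\infty$. In the box, by Lemma \ref{l.sheets},
\begin{equation}\label{e.adapted}
|g-\Id|\lesssim\ve\rho,\qquad |Df_\alpha|^2\lesssim\ve\rho,\qquad|D^2f_\alpha|\lesssim\ve,
\end{equation}
and the sheet through $p$ has slope $O(\ve\rho)$. If the mirror meets the box, it is a plane $\{y_1=\mathrm{const}\}$, on which $\partial_1f_\alpha=0$. In particular, $\partial_zg$ is Lipschitz in the whole box, with constant $O(\ve^2)$.

Since $\ve\rho L\leq1$, considering $s\leq3L$ and $s>3L$ separately gives
\begin{equation}\label{e.exp}
e^{-(1-C\ve\rho)s}\lesssim e^{-s}+\ve^2\qquad(s\geq0).
\end{equation}
For a sheet $\{z=f(y)\}$, let $h_\pm(y)\in(0,\infty]$ be the vertical gaps to the next sheets above and below. By \eqref{e.adapted}, vertical gaps and Riemannian distances in the box agree up to a factor $1+O(\ve\rho)$. Hence, for $|y|,|f(y)|\leq4\rho$,
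\begin{equation}\label{e.dh}
e^{-\sd(y,f(y))}+\ve^2\sim e^{-h_+(y)}+e^{-h_-(y)}+\ve^2 .
\end{equation}

\section{A first order approximate solution}\label{s.approx}

We work in coordinates adapted to $(p,\rho)$. Given a sheet $\{z=f(y)\}$ and a base point $\bar y$, its \emph{affine distance at $\bar y$} is
\[
\ell(y,z)=\frac{z-f(\bar y)-Df(\bar y)\cdot(y-\bar y)}{\lambda},\qquad
\lambda=|dz-df|_{g(\bar y,f(\bar y))}=1+O(\ve\rho).
\]
We have $|\nabla\ell|^2-1=O(\ve(|\ell|+|y-\bar y|))$ and $\Delta\ell=O(\ve)$. Therefore
\begin{equation}\label{e.residual}
\Delta\Hb(\ell)-W'(\Hb(\ell))=\Hb''(\ell)(|\nabla\ell|^2-1)+\Hb'(\ell)\Delta\ell=O\bigl(\ve(1+|y-\bar y|)\bigr),
\end{equation}
and the same bound holds for the derivatives of this expression.

\begin{lemma}\label{l.product}
Let $\bar x=(\bar y,\bar z)$, with $|\bar y|,|\bar z|\leq5\rho$, lie in the closed region between two consecutive sheets, whose vertical gap at $\bar y$ is $h$. Let $\ell_-$ and $-\ell_+$ be the affine distances at $\bar y$ of the lower and the upper sheet. Then, in the part of $B_5(\bar x)$ between the two sheets,
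\[
\bigl||u|-\Hb(\ell_-)\Hb(\ell_+)\bigr|\lesssim\ve+e^{-h}.
\]
A sheet at infinity contributes the factor $1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the part of $B_{L^2}(\bar x)$ between the sheets. We may assume $u>0$ there. Put
\[
U=\Hb(\ell_-)\Hb(\ell_+),\qquad\phi=u-U,\qquad\mu=\ve+e^{-h},\qquad w=\exp\bigl(c_1\sqrt{1+|x-\bar x|^2}\bigr),
\]
where $c_1>0$ is small and is fixed below. By \eqref{e.qual}, and since the gap tends to infinity, $\phi=o(1)$ in $\Omega$.

The smooth function $s_2W'(s_1)+s_1W'(s_2)-W'(s_1s_2)$ vanishes for $s_1=1$ and for $s_2=1$. So it is $O((1-s_1)(1-s_2))$ on $[-1,1]^2$. Together with \eqref{e.residual}, this gives
\[
|\Delta U-W'(U)|\lesssim\ve(1+|x-\bar x|)+e^{-\ell_--\ell_+}.
\]
The affine function $\ell_-+\ell_+$ has gradient $o(1)$ and is at least $(1-C\ve\rho)h$ at $\bar x$. By \eqref{e.exp}, it follows that
\[
|\Delta\phi-c\phi|\lesssim\mu w\ \text{ in }\Omega,\qquad c:=\int_0^1W''(U+s\phi)\,ds=W''(u)+o(1).
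\]
Also $|\phi|\lesssim\mu w$ on $\partial\Omega$. Indeed, on the sheets $u=0$ and $|U|\lesssim\ve|y-\bar y|^2$, while on the sphere $\ve w\geq1$.

We now build a barrier. For a function $\beta$ on $[0,1]$ let $\mathcal M\beta=2W\beta''+W'\beta'-W''\beta$. Then $\mathcal M\sqrt{2W}=0$. On $[0,1]$ we have $W'\leq0$ and $W\sim(1-s)^2$, so $\mathcal M(1-s)^j\geq(1-s)^j$ for a large integer $j$. Set
\[
\beta(s)=1-C_1(1-s)^j+C_2\sqrt{2W(s)} .
\]
Since $W''(1)=1$, for large $C_1$ we get $\mathcal M\beta\leq-W''-C_1(1-s)^j\leq-2c_0<0$ on $[0,1]$. For large $C_2$ we also get $\beta\geq1$. By \eqref{e.qual}, $(\Delta-c)\beta(u)=(\mathcal M\beta)(u)+o(1)$. Hence, if $c_1$ is small,
\[
(\Delta-c)\bigl(\beta(u)w\bigr)\leq-c_0w\quad\text{in }\Omega .
\]
All these functions are $C^2$ across the mirror. Evaluating at a maximum point of $|\phi|/(\beta(u)w)$ in $\overline\Omega$ gives $|\phi|\lesssim\mu w$.
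\end{proof}

To a sheet $\Sigma=\{z=f(y)\}$ we attach the \emph{slab} $\{m_-(y)<z<m_+(y)\}$, where
\[
m_\pm=f\pm\min\{h_\pm/2,\,L\}.
\]
The functions $m_\pm$ are Lipschitz, with $Dm_\pm=o(1)$. When discussing a single sheet we write $t=z-f(y)$, and we assume that $u>0$ just above $\Sigma$. This is no loss, since $W$ is even.

\begin{proposition}\label{p.approx}
Fix $K>0$. Let $x=(y,z)$ satisfy $|y|,|f(y)|\leq4\rho$ and $m_-(y)-K\leq z\leq m_+(y)+K$. Let $\ell$ be the affine distance of $\Sigma$ at $y$. Then
\begin{equation}\label{e.approx}
\|u-\Hb(\ell)\|_{C^3(B_1(x))}\lesssim_K\ve+e^{t-h_+(y)}+e^{-t-h_-(y)}\lesssim_K e^{-|t|}.
\end{equation}
\end{proposition}

\begin{proof}
The ball $B_2(x)$ contains points above $\Sigma$ only if $t\geq-3$. At such points, Lemma \ref{l.product} and \eqref{e.exp} give
\[
|u-\Hb(\ell)|\lesssim\ve+e^{-h_+}+e^{-\ell_+}\lesssim\ve+e^{t-h_+}.
\]
Points below $\Sigma$ are treated in the same way. By \eqref{e.residual}, $u-\Hb(\ell)$ solves a linear equation with uniformly smooth coefficients and right-hand side $O(\ve)$ in $C^2$. If $B_2(x)$ meets the mirror, then $\partial_1f(y)=O(\ve)$, so the Neumann data $-\Hb'(\ell)\partial_1\ell$ are $O(\ve)$ in $C^3$. The Schauder estimates give the first inequality. The second follows from the definition of $m_\pm$.
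\end{proof}

\section{A separation estimate}\label{s.separation}

\begin{proposition}\label{p.separation}
If $n\leq9$, then $e^{-\sd}\lesssim\delta^2$ on $Z\cap B_{R/2}$.
\end{proposition}

The proof is by contradiction and occupies this section.

\subsection{Choice of scale}
Suppose that, along a sequence with $\ve\to0$,
\[
L^{-1}\sup_{q\in Z\cap B_R}(R-|q|)\,e^{-\sd(q)/2}\to\infty .
\]
Choose $p$ attaining half of the supremum, and put $\kappa=e^{-\sd(p)}$. Then
\begin{equation}\label{e.scales}
\kappa\to0,\qquad L\kappa^{-1/2}=o(R-|p|),\qquad\text{and hence}\quad\delta=o(\kappa^{1/2}).
\end{equation}
Moreover, $e^{-\sd(q)}\leq16\kappa$ whenever $|q-p|\leq(R-|p|)/2$. Let $\omega\to\infty$ so slowly that $\omega\leq L$ and $\omega\delta\kappa^{-1/2}\to0$. We use coordinates adapted to $(p,\rho)$ with $\rho=\omega\kappa^{-1/2}+L^2$. Note that $\ve\rho L\to0$.

By \eqref{e.dh}, $p$ lies on one of two consecutive sheets $\Sigma_0,\Sigma_1$ whose gap $h=f_1-f_0$ satisfies $e^{-h(0)}\sim\kappa$. For the rest of the section $|y|\leq\omega\kappa^{-1/2}$. The points of $\Sigma_0$ and $\Sigma_1$ over such $y$ are within $O(L\kappa^{-1/2})$ of $p$. So \eqref{e.dh} and \eqref{e.scales} give
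\begin{equation}\label{e.gaps}
e^{-h_\pm}\lesssim\kappa\qquad\text{for both }\Sigma_0\text{ and }\Sigma_1 .
\end{equation}

We need to know $u$ near the faces of the slab of either sheet. Put $\sa_\pm=2A_1e^{-h_\pm(y)/2}$ and $s=z-m_\pm(y)$. We claim that, for bounded $s$ and up to errors $o(\kappa^{1/2})$,
\begin{equation}\label{e.ridge}
1-|u|=\sa_\pm\cosh s,\qquad D|u|=-\sa_\pm(\sinh s)\,e_z,\qquad D\partial_z|u|=-\sa_\pm(\cosh s)\,e_z .
\end{equation}
If $h_\pm(y)>2L$, all the terms are $O(\ve)$ by \eqref{e.approx}. Otherwise freeze $\sa_\pm$ and $m_\pm$ at $y$. Since $\ve\rho L\to0$, the two affine functions of Lemma \ref{l.product} equal $h_\pm/2+s+o(1)$ and $h_\pm/2-s+o(1)$ on a unit ball about $(y,z)$. That lemma then gives the first formula uniformly on this ball. By \eqref{e.approx}, $1-|u|$ is $O(\kappa^{1/2})$ in $C^3$ there, so the other two formulas follow by interpolation.

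\subsection{The Toda equation in weak form}
Let $J(y,z,\xi)=\sqrt g\,|dz-\xi\cdot dy|_g$ be the area integrand for graphs, and let
\[
\cE=\tfrac12a^{ij}u_iu_j+\sqrt g\,W(u).
\]
We write $\cE_z$ and $\cE_{zz}$ for the expressions obtained by differentiating only the coefficients $a^{ij}$ and $\sqrt g$.

\begin{lemma}\label{l.toda}
For $f=f_0$ and for $f=f_1$ we have, in the sense of distributions,
\[
\Div\bigl(J_\xi(y,f,Df)+o(\kappa^{1/2})\bigr)-J_z(y,f,Df)=\frac{2A_1^2}{\sigma_0}\bigl(e^{-h_-}-e^{-h_+}\bigr)+o(\kappa),
\]
where the errors are measured in $L^\infty$.
\end{lemma}

\begin{proof}
Consider the Lipschitz vector field $X=a^{ij}u_ju_z\,e_i-\cE e_z$, which is a column of the stress--energy tensor. By \eqref{e.weak}, $\Div X=-\cE_z$. On the faces $z=m_\pm$ of the slab, \eqref{e.ridge} gives $Du=o(\kappa^{1/2})$ and $W(u)=\frac12\sa_\pm^2+o(\kappa)$. Thus $X=-2A_1^2e^{-h_\pm}e_z+o(\kappa)$ there. For a test function $\eta(y)$, the divergence theorem gives
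\begin{equation}\label{e.balance}
\int\!\!\int_{m_-}^{m_+}\bigl(X\cdot D\eta-\cE_z\eta\bigr)\,dz\,dy=\int\bigl(2A_1^2(e^{-h_-}-e^{-h_+})+o(\kappa)\bigr)\eta\,dy .
\end{equation}

Fix $y$, and let $\ell$ be the affine distance at $y$. In the integrals of $X^i$ (for $i\leq n$) and of $\cE_z$ over $(m_-,m_+)$ we make three changes. We freeze the coefficients at $(y,f(y))$, replace $u$ by $\Hb(\ell)$, and extend the integral to $\R$. For $X^i$, the first change costs $O(\ve)$ and the third costs $O(\kappa+\ve^2)$. By \eqref{e.gaps}, the error in \eqref{e.approx} is $O(\ve+\kappa^{3/4}e^{|t|/2})$ in the slab. It gets multiplied by $O(e^{-|t|})$, so the second change costs $O(\ve+\kappa^{3/4})$. For $\cE_z$, each cost carries one more factor $\ve$.

Since $dz=\lambda\,d\ell$ and $W(\Hb)=\frac12(\Hb')^2$, we obtain
\begin{align*}
\int_{m_-}^{m_+}X^i\,dz&=\sigma_0a^{ij}\ell_j+o(\kappa^{1/2})=-\sigma_0J_{\xi_i}+o(\kappa^{1/2}),\\
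\int_{m_-}^{m_+}\cE_z\,dz&=\tfrac12\sigma_0\lambda\bigl(\partial_za^{ij}\ell_i\ell_j+\partial_z\sqrt g\bigr)+o(\kappa)=\sigma_0J_z+o(\kappa).
\end{align*}
Substituting in \eqref{e.balance} proves the lemma.
\end{proof}

\begin{lemma}\label{l.limit}
Along a subsequence, $v_\ve(y)=h(\kappa^{-1/2}y)+\log\kappa$ converges locally uniformly to a continuous function $v\in H^1_{\rm loc}(\R^n)$. In the weak sense,
\begin{equation}\label{e.liouville}
\Delta v\leq V:=\frac{4A_1^2}{\sigma_0}e^{-v}.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi=o(1)$ we have $J_{\xi\xi}=\Id+o(1)$, $J_{\xi z}=O(\ve)$ and $J_{zz}=O(\ve^2)$. Subtract the equation for $f_0$ from that for $f_1$, apply the fundamental theorem of calculus to $J_\xi$ and $J_z$, and rescale. By \eqref{e.scales}, $\ve|\log\kappa|=o(\kappa^{1/2})$. We therefore get
\[
\Div(\mathbf ADv_\ve+\mathbf bv_\ve+\mathbf f)+\mathbf c\cdot Dv_\ve+dv_\ve=\frac{4A_1^2}{\sigma_0}e^{-v_\ve}-F+o(1),
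\]
where $\mathbf A-\Id$, $\mathbf b$, $\mathbf c$, $d$ and $\mathbf f$ tend to zero uniformly. The term $F$ comes from the two outer gaps. By \eqref{e.gaps}, $0\leq F\leq C$ and $v_\ve\geq-C$. Also $v_\ve(0)\leq C$. Applying (E2) to $v_\ve+C$ gives a subsequence which converges locally uniformly and weakly in $H^1_{\rm loc}$. Drop $F$ and pass to the limit.
\end{proof}

\subsection{The stability inequality}

\begin{lemma}\label{l.stability}
For all $\eta\in C_c^\infty(\R^n)$ we have $\int V\eta^2\leq\int|D\eta|^2$.
\end{lemma}

\begin{proof}
Let $\xi$ be a compactly supported Lipschitz function, and let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. Then $Q(\xi u_z)=\int u_z^2a^{ij}\xi_i\xi_j+Q(u_z,\xi^2u_z)$. Differentiating the equation in \eqref{e.weak} with respect to $z$ gives
\begin{align*}
Q(u_z,\xi^2u_z)&=-\int\Bigl(\xi^2\bigl(\tfrac{d}{dz}\cE_z-\cE_{zz}\bigr)+2\xi\xi_i\,\partial_za^{ij}u_ju_z\Bigr)\\
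&=\int\bigl(2\xi\xi_z\cE_z+\xi^2\cE_{zz}-2\xi\xi_i\,\partial_za^{ij}u_ju_z\bigr).
\end{align*}
Hence
\begin{equation}\label{e.inner}
Q(\xi u_z)\leq\int u_z^2a^{ij}\xi_i\xi_j+C\int\bigl(\ve|\xi||D\xi|+\ve^2\xi^2\bigr)\bigl(|Du|^2+W(u)\bigr).
\end{equation}

We may assume that $u>0$ between $\Sigma_0$ and $\Sigma_1$. Below, $\eta$, $D\eta$ and $V$ are evaluated at $\kappa^{1/2}y$. On the support of $\eta$, Lemma \ref{l.limit} gives $h=|\log\kappa|+O(1)<2L$. So the two slabs share the face $m=(f_0+f_1)/2$. Call their other faces $\underline m<\overline m$, and put $s=z-m$.

Fix $\tau\in(0,1)$ and $\varphi\in C_c^\infty(\R)$. Let $\vartheta$ be $0$ on $(-\infty,-\tau]$, $1$ on $[\tau,\infty)$, and affine in between. We test stability with $\xi u_z+\zeta$, where
\[
\xi=\eta\,\bigl(\vartheta(z-\underline m)-2\vartheta(s)+\vartheta(z-\overline m)\bigr),\qquad
\zeta=\eta\,(1-u)\frac{\varphi(s)}{\cosh s}.
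\]
We compute the integrals in $z$ for fixed $y$.

By \eqref{e.approx}, $\int u_z^2\,dz=\sigma_0+o(1)$ across each slab. On the three intervals of length $2\tau$ where $\vartheta'\neq0$, we have $|D\xi|\lesssim\tau^{-1}$ and, by \eqref{e.ridge}, $|u_z|\lesssim(\tau+o(1))\kappa^{1/2}$. The last term of \eqref{e.inner} contributes $O(\ve\kappa^{1/2}+\ve^2)=o(\kappa)$. So the right-hand side of \eqref{e.inner} contributes at most
\[
\kappa\bigl(2\sigma_0|D\eta|^2+C\tau+o(1)\bigr).
\]

Next let $\sa=2A_1e^{-h/2}$ and $\Psi_\tau(s)=(2\vartheta(s)-1)\sinh s$. On the support of $\zeta$ we have $W''(u)=1+o(1)$. There \eqref{e.ridge} gives, up to errors $o(\kappa^{1/2})$,
\[
\xi u_z=\sa\eta\Psi_\tau,\qquad D(\xi u_z)=\sa\eta\Psi_\tau'e_z,\qquad\zeta=\sa\eta\varphi,\qquad D\zeta=\sa\eta\varphi'e_z .
\]
Thus $2Q(\xi u_z,\zeta)+Q(\zeta)$ contributes $\sa^2\eta^2q_\tau+o(\kappa)$, where
\[
q_\tau=\int_\R\bigl(2\Psi_\tau'\varphi'+2\Psi_\tau\varphi+(\varphi')^2+\varphi^2\bigr)\,ds,\qquad \sa^2=\kappa(\sigma_0V+o(1)).
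\]

Integrate in $y$, rescale, and let $\ve\to0$. The inequality $Q(\xi u_z+\zeta)\geq0$ becomes
\[
0\leq2\int|D\eta|^2+q_\tau\int V\eta^2+C\tau .
\]
As $\tau\to0$, $\Psi_\tau\to|\sinh|$ in $H^1_{\rm loc}$. Since $|\sinh|''-|\sinh|$ is twice the Dirac mass at $0$, we get $q_\tau\to\|\varphi\|_{H^1}^2-4\varphi(0)$. This tends to $-2$ as $\varphi\to e^{-|s|}$ in $H^1(\R)$, which proves the lemma.
\end{proof}

\subsection{Completion of the separation estimate}

\begin{proof}[Proof of Proposition \ref{p.separation}]
We follow Farina \cite{Far}. Fix $q\in(7/4,2)$ and $\eta\in C_c^\infty(\R^n)$, and put
\[
I_0=\int V^{2q+1}\eta^2,\qquad I_1=\int V^{2q}|Dv|^2\eta^2,\qquad I_2=\int V^{2q}|D\eta|^2 .
\]
Test \eqref{e.liouville} with $V^{2q}\eta^2$ and Lemma \ref{l.stability} with $V^q\eta$; both are admissible by density. This gives
\[
2qI_1\leq I_0+2\sqrt{I_1I_2},\qquad I_0\leq\bigl(q\sqrt{I_1}+\sqrt{I_2}\bigr)^2 .
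\]
As $q^2<2q$, we get $I_1\lesssim I_2$, and then $I_0\lesssim I_2$. Replace $\eta\geq0$ by $\eta^{2q+1}$ and use H\"older's inequality:
\[
\int V^{2q+1}\eta^{4q+2}\lesssim\int|D\eta|^{4q+2}.
\]
Since $4q+2>9\geq n$, the right-hand side tends to zero for standard cutoffs on large balls. This contradicts $V>0$. Hence $(R-|p|)e^{-\sd(p)/2}\lesssim L$ on $Z\cap B_R$, and the proposition follows.
\end{proof}

\part{Separation implies curvature estimates}

\section{Mean curvature and Modica's function}\label{s.modica}

\begin{proposition}\label{p.H}
For every $p\in Z\cap B_{R/4}$, the mean curvature of $Z$ in the metric $g$ satisfies $\|H\|_{C^\theta(Z\cap B_1(p))}\lesssim\delta^2$.
\end{proposition}

The proof uses Modica's function $P=W(u)-\frac12|\nabla u|^2$ and one barrier.

\begin{lemma}\label{l.modica}
Where $\nabla u\neq0$, put $E=\nabla^2u-(\Delta u)\,N\otimes N$. On each side of the mirror,
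\begin{gather}
\langle\nabla P,N\rangle=|\nabla u|^2\Div N,\label{e.PH}\\
\Delta P-\frac{2W'(u)}{|\nabla u|}\langle N,\nabla P\rangle=-|E|^2-\Ric(\nabla u,\nabla u).\label{e.Peq}
\end{gather}
On the mirror, $\partial_1P=-\frac12(\partial_1g^{ij})u_iu_j$, with one-sided derivatives.
\end{lemma}

\begin{proof}
We have $\nabla P=(\Delta u)\nabla u-\nabla^2u(\nabla u)=-E(\nabla u)$. Hence
\[
\langle\nabla P,N\rangle=-|\nabla u|E(N,N)=|\nabla u|^2\Div N .
\]
By Bochner's formula,
\[
\Delta P+\Ric(\nabla u,\nabla u)=(\Delta u)^2-|\nabla^2u|^2=-|E|^2-2W'(u)E(N,N),
\]
which gives \eqref{e.Peq}. The last assertion holds because $u_1=0$ and $u_{1j}=0$ for $j\neq1$ on the mirror.
\end{proof}

Let $L_0=\log(1/\delta)-K_0$, where $K_0$ is a large constant fixed below. For $|t|\leq L_0$ put
\[
\cL=\Delta_y+\partial_t^2-2k(t)\partial_t,\qquad \gamma(t)=e^{-|t|}+e^{|t|-L_0}+L^{-1},
\]
where $\Delta_y$ is the Euclidean Laplacian and $k=\Hb''/\Hb'$.

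\begin{lemma}\label{l.barrier}
There is a $C^2$ function $\Theta\geq1$ on $\R^n\times[-L_0,L_0]$ such that $\cL\Theta\leq-c\gamma\Theta$ and $|D\Theta|\lesssim\Theta$, where $c>0$ is independent of $\ve$. Moreover $\Theta\lesssim1$ for $|y|\leq3$, and $\Theta\geq\ve^{-2}$ for $|y|=L^2$.
\end{lemma}

\begin{proof}
The function
\[
\Theta_0(t)=1+\int_{|t|}^{L_0}\int_0^s\frac{\Hb'(s)^2}{\Hb'(s')^2}\,\gamma(s')\,ds'\,ds
\]
solves $\cL\Theta_0=-\gamma$. The quotient in the integrand is $O(e^{-2(s-s')})$, and $\int_0^{L_0}\gamma\leq3$. Hence $\Theta_0$ and $\Theta_0'$ are bounded. Since $\gamma\geq L^{-1}$, the function $\Theta=\Theta_0(t)\sum_i\cosh(c_1y_i/\sqrt L)$ has all the stated properties when $c_1$ is a small constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.H}]
Use coordinates adapted to $(p,\rho)$ with $\rho=L^2$, so that $\ve^2\rho=\delta^2$. Let $\{z=f(y)\}$ be the sheet through $p$, and let $t=z-f(y)$. We work in $\{|y|\leq2\rho,\ |t|\leq L_0\}$, on the closed side of the mirror that contains $p$.

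By Proposition \ref{p.separation} and \eqref{e.dh}, $e^{-h_\pm}\lesssim\delta^2$. So for large $K_0$ our region lies in the slab. At each of its points $x$, \eqref{e.approx} gives
\begin{equation}\label{e.err}
\|u-\Hb(\ell)\|_{C^3(B_1(x))}\lesssim\se(t):=\ve+\delta^2e^{|t|},
\end{equation}
with a constant independent of $K_0$. Since $\se(t)e^{|t|}\leq2e^{-K_0}$, we can fix $K_0$ so that $|\nabla u|\sim e^{-|t|}$ throughout the region.

\medskip\noindent\emph{Step 1: the equation for $P$.}
Modica's function for $\Hb(\ell)$ is $\frac12\Hb'(\ell)^2(1-|\nabla\ell|^2)$, which is $O(\ve e^{-|t|})$ in $C^2(B_1(x))$. Thus \eqref{e.err} gives
\begin{equation}\label{e.Prough}
|P|+|DP|+|D^2P|\lesssim\se\,e^{-|t|}=\ve e^{-|t|}+\delta^2 .
\end{equation}
It also gives $N=\nabla\ell+O(\se e^{|t|})$ and $\nabla^2u=\Hb''(\ell)\,d\ell\otimes d\ell+O(\se)$. Therefore
\[
|E|\lesssim\se,\qquad \frac{W'(u)}{|\nabla u|}N=k(\ell)\nabla\ell+O(\se e^{|t|})=k(t)e_z+O(\se e^{|t|}+\ve\rho).
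\]
From now on we use the coordinates $(y,t)$. Since $|Df|\lesssim\ve\rho$ and $|D^2f|\lesssim\ve$, the coefficients of $\Delta$ differ from those of $\Delta_y+\partial_t^2$ by $O(\ve\rho)$. Also $|\Ric|\lesssim\ve^2$. Hence \eqref{e.Peq} and \eqref{e.Prough} yield
\begin{equation}\label{e.LP}
|\cL P|\lesssim\se^2+\ve\rho\,\se\,e^{-|t|}\lesssim\delta^2\gamma(t).
\end{equation}

\medskip\noindent\emph{Step 2: the Neumann data.}
Suppose that the mirror is $\{y_1=-s_0\}$, with $0\leq s_0\leq\rho$. On it $\partial_1f=0$, so $\partial_1$ is the same in both coordinate systems. By \eqref{e.err}, $Du=\Hb'(t)e_z+O(\ve\rho)$, and both $Du$ and $\Hb'(t)$ are $O(e^{-|t|})$. Each $\partial_1g^{ij}$ differs from a constant of size $O(\ve)$ by $O(\ve^2\rho)$. All these bounds hold in $C^2$ on unit balls. So Lemma \ref{l.modica} gives, for a constant $c_\ve$,
\begin{equation}\label{e.neumann}
\partial_1P=c_\ve\Hb'(t)^2+O(\delta^2e^{-|t|})\qquad\text{in $C^2$ along the mirror.}
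\end{equation}
The leading term is even in $t$.

\medskip\noindent\emph{Step 3: the odd part.}
Let $\widehat P(y,t)=P(y,t)-P(y,-t)$. Since $k$ is odd, $\widehat P$ also satisfies \eqref{e.LP}. By \eqref{e.neumann}, its Neumann data $j(y_2,\dots,y_n,t)$ are $O(\delta^2e^{-|t|})$ in $C^2$. Fix $\chi\in C_c^\infty(\R)$ with $\chi'(0)=1$, and put
\[
\Phi=\widehat P-\chi(y_1+s_0)\,j .
\]
Then $\partial_1\Phi=0$ on the mirror, so the even extension of $\Phi$ is $C^2$. If the mirror misses $\{|y|\leq\rho\}$, put $\Phi=\widehat P$.

In either case $|\cL\Phi|\lesssim\delta^2\gamma$ in the cylinder $\{|y|\leq\rho,\ |t|\leq L_0\}$. By \eqref{e.Prough}, $|\Phi|\lesssim\delta^2$ for $|t|=L_0$, and $|\Phi|\lesssim\ve$ everywhere. The maximum principle and Lemma \ref{l.barrier} give $|\Phi|\lesssim\delta^2\Theta$. Hence $|\Phi|\lesssim\delta^2$ on $B_3$. The interior $W^{2,q}$ estimate, with $q$ large, gives $\|\Phi\|_{C^{1,\theta}(B_2)}\lesssim\delta^2$. Since $\partial_t\widehat P(y,0)=2\partial_tP(y,0)$, we conclude that
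\[
\|\partial_tP(\cdot,0)\|_{C^\theta(\{|y|<2\})}\lesssim\delta^2 .
\]

On $\{t=0,\ |y|<2\}$ we have $N-\partial_t=O(\ve\rho)$, $DP=O(\ve)$ and $|\nabla u|^{-2}=O(1)$, all in Lipschitz norm. So \eqref{e.PH} gives $\|H\|_{C^\theta}\lesssim\delta^2+\ve^2\rho\lesssim\delta^2$.
\end{proof}

\section{Final estimates}

\begin{proof}[Proof of Theorem \ref{t.main}]
Smoothness of $Z$ near $M'$ follows from \eqref{e.qual}. Consider a chart as in Section \ref{ss.chart}, centred at $x_0\in Z$, and return to the metric $\rg$. On $Z\cap B_{R/4}$, Proposition \ref{p.H} gives
\[
|H|\lesssim\ve^{-1}\delta^2=\ve L^2,\qquad[H]_{C^\theta}\lesssim\ve^{-1-\theta}\delta^2=\ve^{1-\theta}L^2 .
\]
For pairs of points at $\rg$-distance $\gtrsim\ve$, the second bound follows from the first.

The functions $\ve f_\alpha(\cdot/\ve)$ are bounded in $C^2$. So the prescribed mean curvature equation for their graphs is a linear, uniformly elliptic equation with uniformly Lipschitz coefficients. Its right-hand side is bounded in $C^\theta$, and the Neumann data vanish. By the Schauder estimates, $\|\sff\|_{C^\theta}\lesssim1$ on $Z\cap B_{R/8}$. Thus \eqref{e.main} holds in a $\rg$-ball of fixed radius about $x_0$. When $x_0\in S$, call this radius $r_0$; it does not depend on $r_1$.

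Now let $x\in(Z\cap M')\setminus G_r$, and let $r_1<r$ be small. If $d_S(x)\geq r_1$, take $x_0=x$. Otherwise $|\nabla^Zd_S|(x)\geq r$. By \eqref{e.hyp}, $|\nabla^Zd_S|$ is $C$-Lipschitz along $Z$. So it stays at least $r/2$ along the curve of steepest descent of $d_S$ in $Z$ starting at $x$, up to length $r/(2C)$. Choose $r_1$ with $2r_1/r\leq\min\{r/(2C),r_0/2\}$. Then this curve reaches a point $x_0\in Z\cap S$ within length $r_0/2$.

In both cases \eqref{e.main} holds in a ball of fixed radius about $x$. For pairs of points farther apart, the H\"older quotients are controlled by the supremum bounds.
\end{proof}

\appendix

\section{A layer that grazes the boundary}\label{s.example}

\begin{proof}[Proof of Proposition \ref{p.example}]
We work in the dilated Euclidean plane, now with $R=\ve^{-1}$. For a small constant $c_0>0$ put
\[
s(y)=\tfrac78L+c_0R\bigl(1-\cos(y/R)\bigr),\qquad \Omega=\{-2R<y<\pi R,\ -s(y)<z<2R\}.
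\]
We impose the Neumann condition on the bottom and on the right side of $\Omega$. The image of $\Omega$ under $(y,z)\mapsto\ve(y,z+\frac78L)$ contains the fixed domain
\[
\{-1<y<\pi,\ -c_0(1-\cos y)<z<1\}.
\]
Let $M$ be this domain with its corners slightly rounded. Let $S$ be the interior of the part of $\partial M$ lying on the bottom or on the right side. Let $M'$ be a compact neighbourhood of the origin in $M\cup S$.

\medskip\noindent\emph{Step 1: a stable solution.}
The function $\underline u=\Hb(z)$ is a subsolution, since its inward normal derivative is nonnegative on the Neumann sides. Let $\mu=\frac{15}{16}$, and put
\[
\overline u=\Hb(z+\psi(y))+\phi,\qquad\phi=e^{-\mu(z+2s(y))},
\]
where
\[
\psi''=-Ke^{-2\mu s}-\ve^{21/10},\qquad\psi(-2R)=\psi'(\pi R)=0 .
\]
We have $\int e^{-2\mu s}\,dy\lesssim\ve^{7\mu/4-1/2}=o(\ve^{11/10})$. Hence $0\leq\psi'\lesssim\ve^{11/10}$ and $0\leq\psi\lesssim\ve^{1/10}$. In $\Omega$ we have $\phi\leq e^{-\mu s}\leq\ve^{2/3}$, and $\Delta\phi\leq\mu\phi$ if $c_0$ is small. Now
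\[
\Delta\overline u-W'(\overline u)=\Hb'\psi''+\Hb''(\psi')^2+\bigl[\Delta\phi-W'(\Hb+\phi)+W'(\Hb)\bigr].
\]
The second term is absorbed by $-\ve^{21/10}\Hb'$. The bracket is nonpositive when $|z|$ exceeds a fixed constant, because $W''(\pm1)>\mu$. Elsewhere it is $O(e^{-2\mu s})$, and it is absorbed for large $K$. On the bottom, the inward derivative of $\overline u$ is at most $Ce^{-s}-\frac12e^{-\mu s}<0$. On the right side it vanishes. So $\overline u$ is a supersolution, and hence so is $\min\{\overline u,1\}$.

Truncate the argument of $W'$ to the interval $[\underline u,\min\{\overline u,1\}]$. Minimise the resulting energy among functions equal to $\underline u$ on the left and top sides. By the weak maximum principle, the minimiser $u$ takes values in this interval, so it solves the original equation. By the strong maximum principle and Hopf's lemma, $\underline u<u<\min\{\overline u,1\}$ in $\Omega$ and on the open Neumann sides. Thus $u$ minimises the original energy under small perturbations supported there, and so it is stable.

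\medskip\noindent\emph{Step 2: the bound on $\cA$.}
Reflect $u$ across $y=\pi R$, and stay at distance $R/2$ from the Dirichlet sides. Let $L_1=\frac23L$. For $|z|\leq L_1+2$ we have $0\leq u-\Hb(z)\lesssim\ve^{1/10}e^{-|z|}$, because $\frac74\mu-\frac23(1+\mu)>\frac1{10}$. By elliptic estimates the same bound holds in $C^2$ for $|z|\leq L_1+1$. In particular, the nodal set is a single graph $\Gamma$ with $z=o(1)$, and it reaches the right side. Similarly, $1-|u|+|Du|$ is $O(\ve^{2/3})$ for $|z|\geq L_1$, and is $O(\ve^2)$ for $z=2L$.

In the Euclidean plane,
\[
\nabla P=|\nabla u|^2\bigl(N\Div N-\nabla_NN\bigr),
\]
and the vector in parentheses is the gradient of the angle of $N$, rotated by $\pi/2$. Therefore $|\nabla P|=|\nabla u|^2|\cA|$ and $\Div(|\nabla u|^{-2}\nabla P)=0$. For $|z|\leq L_1+1$, this equation reads $\cL P=O(\ve^{1/10})\cdot DP$, with $t=z$. Since $\gamma\geq L^{-1}$, the horizontal translates of the function $\Theta$ of Lemma \ref{l.barrier} are supersolutions of it. On $|z|=L_1+1$ we have $|P|\lesssim\ve^{4/3}$. The maximum principle and the gradient estimate then give
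\begin{equation}\label{e.exA}
|P|+|DP|\lesssim\ve^{4/3},\qquad|\cA|\lesssim\ve^{4/3}e^{2|z|}\qquad\text{for }|z|\leq L_1 .
\end{equation}
As $|z|$ is bounded on $\{|u|\leq1-b\}$, this proves \eqref{e.hyp} for small $\ve$.

\medskip\noindent\emph{Step 3: the boundary bends the layer.}
Let $H_*$ be the maximum of $|H_\Gamma|$ over $|y|\leq\sqrt R$. Let $e=e_z+o(1)$ be the value of $N$ at the point of $\Gamma$ with $y=0$. The vector field
\[
X=(e\cdot\nabla u)\nabla u-\bigl(\tfrac12|\nabla u|^2+W(u)\bigr)e=|\nabla u|^2\bigl((e\cdot N)N-e\bigr)-Pe
\]
is divergence free. We compute its flux out of $\Omega\cap\{|y|<\sqrt R,\ z<2L\}$.

On the bottom, $\partial_\nu u=0$ and $e\cdot\nu\geq\frac12$. Also $W(u)\gtrsim(1+\underline u)^2\gtrsim\ve^{7/4}$ there. So the flux through the bottom is at least $c\,\ve^{7/4}\sqrt R=c\,\ve^{5/4}$. The flux through the top is $O(\ve^3)$. On the two sides, $|X|\lesssim\ve^{4/3}$ for $|z|\geq L_1$. For $|z|\leq L_1$, \eqref{e.exA} gives $|N-e|\lesssim H_*\sqrt R+\ve^{4/3}e^{2|z|}$, and so $|X|\lesssim H_*\sqrt R\,e^{-2|z|}+\ve^{4/3}$. The total flux is zero, so
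\[
\ve^{5/4}\lesssim H_*\sqrt R+\ve^{4/3}L .
\]
Hence $H_*\gtrsim\ve^{7/4}$. At the original scale this says that $\|H_\Gamma\|_{L^\infty(\Gamma\cap M')}\gtrsim\ve^{3/4}$.
\end{proof}

\end{document}
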